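\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\title[NJL model with confinement and a positive spectrum]
{NJL model with infrared confinement and a positive meson spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an extended Nambu--Jona-Lasinio (NJL) model that has no quark
production threshold at any energy and no ghosts in its meson propagators.
The infrared scale $\lambda$ enters through the Green function of the closed
quark world line. The model is Lorentz covariant, obeys the chiral Ward
identities and becomes the usual NJL model as $\lambda\to0$. Quark loops with
any number of legs are meromorphic. If $\lambda^2>\frac12(1+\sqrt5)m^2$, where
$m$ is the constituent quark mass, the $\pi$, $\sigma$, $\rho$ and $a_1$
propagators are sums of real poles with positive residues on asymptotically
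linear radial trajectories. We show that no proper-time cut-off can do this.
The $\sigma$-meson mass and the widths of $\sigma\to2\pi$ and $\rho\to2\pi$
are derived in the chiral limit without a momentum expansion.
\end{abstract}

\maketitle

\section{Introduction}

The Nambu--Jona-Lasinio (NJL) model \cite{njl,volk86,er86} derives the
spontaneous breaking of chiral symmetry and the low energy theorems from a
single quark loop. It does not confine. The loop has a cut starting at
$s=4m^2$, where $s$ is the squared meson momentum and $m$ is the constituent
quark mass.

Blaschke, Burau, Volkov and Yudichev \cite{bbvy} restricted the loop
three-momentum to $\lambda\le|{\bf k}|\le\Lambda$, which protects the $\pi$-,
$\sigma$- and $\rho$-mesons from decaying into quarks. This prescription
selects a frame, and it only moves the threshold to $4(m^2+\lambda^2)$. For
their values $\lambda=m=290$~MeV the threshold is at 820~MeV, below the
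$a_1$-meson. The proper-time infrared (IR) cut-off of Ebert, Feldmann and
Reinhardt \cite{efr} is covariant and makes the loops entire functions. It
underlies present contact-interaction calculations \cite{contact}, and entire
functions also serve to model confinement in
\cite{efimov,branz,nedelko,radzhabov}. However, proper-time regulators give the
meson propagators complex poles \cite{brng,har}. Complex singularities occur
in nonlocal NJL models as well \cite{plant}.

For a large number of colours $N_c$, confinement requires something different
\cite{largeN}. A mesonic two-point function should have the form
\begin{equation}
D(s)=C+\sum_{n\ge0}\frac{Z_n}{\mu_n^2-s},\qquad Z_n>0,\quad \mu_n^2\ge0,
\label{KL}
\end{equation}
with a real contact term $C$. Ruiz Arriola, Broniowski and Golli pointed out
that no chiral quark model, local or nonlocal, had met this requirement
(\cite{rbg}, section~II\,D). Their own spectral quark model retains
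logarithmic cuts. We know of no later covariant quark-loop model in four
dimensions that meets it. Discrete spectra do arise in instantaneous potential
models \cite{orsay}, which are not covariant, and in holographic models
\cite{kkss}, which contain no quark loop.

Here we construct such a model. At leading order in $1/N_c$ it has the
following properties.
\begin{enumerate}
\item[1)] It is Lorentz covariant and satisfies the vector and axial Ward
identities. As $\lambda\to0$, all its Euclidean vertices tend to those of the
usual NJL model.
\item[2)] Every quark loop is meromorphic in all external momenta. In each
channel its only singularities are simple poles at
\begin{equation}
M_N^2=2m^2+(N+2)\lambda^2,\qquad N=0,1,2,\dots
\label{MN}
\end{equation}
\item[3)] The $\pi$, $\sigma$, $\rho$ and $a_1$ propagators and the
corresponding current correlators have the form (\ref{KL}), with
$|\mu_n^2-M_n^2|<\lambda^2$ for $n\ge1$, provided that
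\begin{equation}
\lambda^2>\frac{1+\sqrt5}{2}\,m^2 .
\label{cond}
\end{equation}
The constant in (\ref{cond}) is sharp for this model.
\end{enumerate}

Several ingredients are known. We use the world-line form of the quark
determinant \cite{worldline}. General Gaussian measures on paths go back to
Feynman's polaron method and its relativistic version \cite{polaron}. Our
proper-time weight contains the heat kernel factor of a constant self-dual
field \cite{leutwyler,nedelko}. Dietrich \cite{dietrich} has discussed the
relation between world-line loops and holographic meson towers. What is new is
the Green function (\ref{G}) below, and the properties that follow from it.

Section~2 defines the model, and section~3 treats the gap equation and the
pion. Property 2) is proved in section~4. Property 3) is proved in section~5,
where we also show that a proper-time weight alone cannot give it. The
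parameters are the subject of section~6, and the two-pion decays are
calculated in section~7. Section~8 states what remains open.

\section{SU(2)$\times$SU(2) Lagrangian and the quark loop}

We take the four-quark interaction of \cite{bbvy},
\begin{equation}
\fl {\cal L}_{\rm int}=\frac{G_1}{2}
\left[(\bar qq)^2+(\bar qi\gamma_5\vec\tau q)^2\right]
-\frac{G_2}{2}\left[(\bar q\gamma_\mu\vec\tau q)^2
+(\bar q\gamma_5\gamma_\mu\vec\tau q)^2\right],
\end{equation}
with $G_1,G_2>0$ and a current quark mass $m^0\ge0$. From now on the metric is
Euclidean, $s=-p^2$, and $\pi=\vec\tau\cdot\vec\pi$, and likewise for the other
isovectors. Bosonization gives the action
\begin{equation}
W=\int d^4x\left[\frac{(m-m^0+\sigma)^2+\vec\pi^2}{2G_1}
+\frac{\vec\rho_\mu^{\,2}+\vec a_\mu^{\,2}}{2G_2}\right]+W_q .
\label{W}
\end{equation}
Formally $W_q=-\frac12{\rm Tr}\ln\cD^\dagger\cD$, where
\[
\fl \cD=\gamma_\mu\nabla_\mu+\Sigma,\quad \nabla_\mu=\partial_\mu-iA_\mu,\quad
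A_\mu=\rho_\mu+\gamma_5a_\mu,\quad \Sigma=m+\sigma+i\gamma_5\pi .
\]
The phase of the determinant could only produce vertices with an odd number of
$\pi$ and $a_1$ legs, and $G$ parity forbids these.

Let $\tilde\nabla_\mu$ be $\nabla_\mu$ with $\gamma_5\to-\gamma_5$, and let
$F_{\mu\nu}=i[\nabla_\mu,\nabla_\nu]$. Then $\cD^\dagger\cD=-\nabla^2+U$ with
\begin{equation}
U=\Sigma^\dagger\Sigma-\gamma_\mu(\tilde\nabla_\mu\Sigma-\Sigma\nabla_\mu)
+\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}.
\label{U}
\end{equation}
A local chiral transformation $g=\exp(i\alpha+i\gamma_5\beta)$ acts as
$\nabla\to g\nabla g^{-1}$, $\Sigma\to\tilde g\Sigma g^{-1}$ and
$U\to gUg^{-1}$.

We define $W_q$ as an average over closed paths $x(\tau)$, $0\le\tau\le T$,
with centre $x_0$:
\begin{eqnarray}
\fl W_q=\frac{N_c}{2}\int_0^\infty\frac{dT}{T}K(T)\int d^4x_0
\left\{\left\langle{\rm tr}\,{\rm P}
e^{\int_0^Td\tau\,(i\dot x\cdot A-U)}\right\rangle
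-{\rm tr}\,[1-TU(x_0)]\right\}\nonumber\\
-\frac{N_c\Lambda^2}{32\pi^2}\int d^4x\,{\rm tr}\,U .
\label{Wq}
\end{eqnarray}
The trace runs over spin and flavour, so that ${\rm tr}\,1=8$. The local terms
in ${\rm tr}\,U$ give the massless tadpole its usual proper-time value. Any
other value amounts to a redefinition of $G_1$ and $m^0$. The average is
Gaussian, with
\begin{equation}
\langle[x_\mu(\tau)-x_\mu(\tau')][x_\nu(\tau)-x_\nu(\tau')]\rangle
=2\delta_{\mu\nu}\cG(\tau-\tau').
\label{cov}
\end{equation}
Free quarks have $K=(4\pi T)^{-2}$ and the Brownian Green function
$\cG_0(u)=u(T-u)/T$ \cite{worldline}. The cut-off of \cite{efr} changes $K$
and keeps $\cG_0$.

We change both. Put $b(u)=1/(e^{\lambda^2u}-1)$ and $Q=e^{-\lambda^2T}$. The
model is defined by
\begin{eqnarray}
b\big(\cG(u)\big)=b(u)+b(T-u),\qquad 0<u<T,\label{G}\\
K(T)=\frac{\lambda^4}{16\pi^2}\,\frac{Q(1-Q^L)}{(1-Q)^2},
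\qquad \Lambda^2=L\lambda^2,\label{K}
\end{eqnarray}
where $L$ is a positive integer and $\cG$ is continued periodically. The factor
$1-Q^L=1-e^{-\Lambda^2T}$ is one Pauli--Villars subtraction. For
$\lambda^2T\ll1$, (\ref{G}) reduces to $1/\cG=1/u+1/(T-u)$, so small loops are
Brownian.

Let us check that a Gaussian measure with this $\cG$ exists. Write $b_1=b(u)$,
$b_2=b(T-u)$ and $\xi=b_1/(b_1+b_2)$. Since $b'=-\lambda^2b(1+b)$,
differentiation of (\ref{G}) gives
\begin{equation}
\fl \dot\cG=2\xi-1,\qquad \ddot\cG=2\delta(u)-f(u),\qquad
f=2\lambda^2\,\frac{b_1b_2(2+b_1+b_2)}{(b_1+b_2)^2}.
\label{Gdot}
\end{equation}
Using $\min(b_1,b_2)\le2/(\lambda^2T)$, we find
\begin{equation}
|\dot\cG|\le1,\qquad 0<f\le\lambda^2+\frac4T,\qquad \int_0^Tf\,du=2 .
\label{bounds}
\end{equation}
Hence $\eta_k=1-\frac12\int_0^Tf(u)\cos\omega_ku\,du$ is positive for
$\omega_k=2\pi k/T\ne0$. Take $x=x_0+\sum_{k\ne0}c_ke^{i\omega_k\tau}$, with
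$c_{-k}=c_k^*$ and independent Gaussian modes of variance
$\langle c_{k\mu}c^*_{k\nu}\rangle=2\eta_k\delta_{\mu\nu}/(T\omega_k^2)$. The
resulting Green function vanishes at $u=0$ and has second derivative
$2\delta-f$, so it equals $\cG$.

The ordered exponential in (\ref{Wq}) is defined in the symmetric sense. We
smooth the path with an even positive kernel, expand in $A$ and
$\delta U=U-m^2$, and then remove the smoothing. For each smooth closed path
the traced exponential is invariant under local chiral transformations, and so
is ${\rm tr}\,U$. The measure is O(4) invariant and independent of the fields.
Therefore $W_q$ is covariant and obeys all the chiral Ward identities.

The expansion is evaluated by Wick's theorem. Insertions with momenta $p_i$ at
the points $\tau_i$ give the factor $\exp\sum_{i<j}p_i\cdot p_j\cG_{ij}$, where
$\cG_{ij}=\cG(\tau_i-\tau_j)$. Each $\dot x_\mu(\tau_i)$ is either replaced by
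$-i\sum_{j\ne i}p_{j\mu}\dot\cG_{ij}$, or paired with another velocity to give
$\delta_{\mu\nu}\ddot\cG_{ij}$. The $\delta$-function in $\ddot\cG$ merges two
neighbouring insertions into the usual seagull vertex. Every vertex of $W_q$ is
thus a finite sum, with polynomial coefficients, of integrals
\begin{equation}
\fl J=\int_0^\infty d\alpha_1\cdots d\alpha_n\,K(T)e^{-m^2T}
\exp\Big(\sum_{i<j}p_i\cdot p_j\cG_{ij}\Big)
\prod\dot\cG_{ij}\prod f_{ij}.
\label{J}
\end{equation}
Here the $\alpha_i$ are the arcs between successive insertions,
$T=\sum\alpha_i$, and the number $k$ of factors $f$ is at most $n/2$.

Since $K=O(1/T)$, (\ref{bounds}) shows that $J$ converges at small $T$ whenever
$n-k\ge2$. This leaves two nonvanishing terms. One is the $\delta U$ tadpole,
which is subtracted in (\ref{Wq}). The other is the term with just two
insertions of $A$, including its seagull. There an integration by parts around
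the loop gives
\begin{equation}
\fl \oint du\,(\delta_{\mu\nu}\ddot\cG-p_\mu p_\nu\dot\cG^2)e^{-p^2\cG}
=(p^2\delta_{\mu\nu}-p_\mu p_\nu)\oint du\,\dot\cG^2e^{-p^2\cG},
\label{AA}
\end{equation}
which is of the convergent type $n=2$, $k=0$. All vertices are therefore
finite.

Now let $\lambda\to0$ at fixed $\Lambda$ and $m>0$. Then $\cG$, $\dot\cG$ and
$f$ tend to their Brownian values, and $K$ tends from below to
$(1-e^{-\Lambda^2T})/(4\pi T)^2$. For real Euclidean momenta the
momentum-dependent exponential in (\ref{J}) is the average of a phase, so it is
at most 1. By (\ref{bounds}) and dominated convergence, every vertex tends to
that of the usual NJL model with this regulator. This proves property 1).

\section{Gap equation and pion mass formula}

Let us introduce the integrals
\begin{eqnarray}
I_1=\frac{N_c\Lambda^2}{16\pi^2}-N_c\int_0^\infty dT\,K(T)(1-e^{-m^2T}),
\label{I1}\\
I_2(s)=N_c\int_0^\infty du\,dv\,K(T)\,e^{-m^2T+s\cG(u)},\label{I2}\\
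I_V(s)=N_c\int_0^\infty du\,dv\,K(T)\,e^{-m^2T+s\cG(u)}\,6\xi(1-\xi),
\label{IV}
\end{eqnarray}
where $T=u+v$. Note that $6\xi(1-\xi)=\frac32(1-\dot\cG^2)$. With (\ref{AA}),
the terms of $W_q$ with one or two insertions are
\begin{equation}
\fl \int d^4x\;{\rm tr}\left[-\frac12I_1\,\delta U+\frac14\,\delta U\,I_2\,\delta U
-\frac18\,A_{\mu\nu}\Big(I_2-\frac23I_V\Big)A_{\mu\nu}\right].
\label{two}
\end{equation}
Here $A_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, and $I_2$, $I_V$ act
in momentum space. The mixed $A\,\delta U$ term is a total derivative in $u$
and vanishes.

From (\ref{U}) we have ${\rm tr}\,\delta U=8(2m\sigma+\sigma^2+\vec\pi^2)$ and,
to first order in the fields,
\[
\fl \delta U=2m\sigma-\gamma_\mu\partial_\mu\sigma
-i\gamma_\mu\gamma_5(\partial_\mu\pi+2ma_\mu)
+\frac i2\gamma_\mu\gamma_\nu A_{\mu\nu}.
\]
The term of $W$ linear in $\sigma$ vanishes if the gap equation holds:
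\begin{equation}
m^0=m(1-8G_1I_1).
\label{gap}
\end{equation}
The integral $I_1$ decreases strictly to $-\infty$ as $m$ grows. Hence
(\ref{gap}) has exactly one positive solution if $m^0>0$, and also if $m^0=0$
and $G_1N_cL\lambda^2>2\pi^2$. This solution is the absolute minimum of $W$
among constant $\sigma$ and $\pi$ fields.

Put $c_0=1/G_1-8I_1=m^0/(mG_1)\ge0$. The quadratic part of the Lagrangian is
\begin{eqnarray}
\fl {\cal L}^{(2)}=\frac{c_0}{2}(\sigma^2+\vec\pi^2)
+\frac{\vec\rho_\mu^{\,2}+\vec a_\mu^{\,2}}{2G_2}
+2I_2\left[(4m^2-s)\sigma^2+(\partial_\mu\vec\pi+2m\vec a_\mu)^2\right]
\nonumber\\
+\frac23I_V\,(\vec\rho_{\mu\nu}^{\,2}+\vec a_{\mu\nu}^{\,2}).
\label{L2}
\end{eqnarray}
We eliminate the longitudinal part of $a_\mu$, which accounts for the
$\pi$--$a_1$ transitions. The inverse propagators, transverse for $\rho$ and
$a_1$, are then
\begin{eqnarray}
D_\pi^{-1}=c_0-\frac{4sI_2}{1+16m^2G_2I_2},\label{Dpi}\\
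D_\sigma^{-1}=c_0-4(s-4m^2)I_2,\label{Dsig}\\
D_\rho^{-1}=\frac1{G_2}-\frac83sI_V,\label{Drho}\\
D_{a_1}^{-1}=\frac1{G_2}-\frac83sI_V+16m^2I_2.\label{Da}
\end{eqnarray}

An axial source $\vec j_\mu$ enters only through the replacement
$\vec a_\mu\to\vec a_\mu-\frac12\vec j_\mu$ in the first term of (\ref{W}).
Eliminating $a_\mu$ at small momenta leaves the term
$\frac12F_\pi^2(\partial_\mu\vec\pi/m+\vec j_\mu)^2$, where
\begin{equation}
F_\pi^2=4m^2g_AI_2(0),\qquad g_A=\frac1{1+16m^2G_2I_2(0)}=1-4G_2F_\pi^2 .
\label{F}
\end{equation}
The quark--pion coupling is therefore $m/F_\pi$ in the chiral limit, which is
the Goldberger--Treiman relation. The condensate of one flavour is
$\langle\bar qq\rangle=-(m-m^0)/(2G_1)$. To first order in $m^0$, (\ref{Dpi})
gives the Gell-Mann--Oakes--Renner relation
\begin{equation}
M_\pi^2=\frac{m^2c_0}{F_\pi^2}=-\frac{2m^0\langle\bar qq\rangle}{F_\pi^2}.
\end{equation}

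\section{Quark loops and IR confinement}

We now continue (\ref{J}) to arbitrary complex momenta. The method is a sector
decomposition \cite{sector}, with sectors adapted to (\ref{G}). In this section
$\lambda=1$.

Mark the $n$ insertion points on a circle of length $T$, together with their
antipodes. Outside a set of measure zero these $2n$ points are distinct. They
cut the circle into arcs $t_1,\dots,t_n,t_1,\dots,t_n$. A sector is a choice of
the cyclic order of the $2n$ labelled points, so there are finitely many
sectors. In each of them the $t_r$ run independently from 0 to $\infty$, the
$\alpha_i$ are linear in the $t_r$, and $T=2\sum t_r$.

A diameter with its ends in the two arcs $t_r$ splits the insertions into two
groups, one of which may be empty. Let $P_r$ be the total momentum of either
group, and let $s_r=-P_r^2$. When the diameter makes half a turn, each
insertion crosses it exactly once. The $n$ splittings are therefore all
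different.

For a pair $i,j$, let $S$ be the set of those $r$ whose diameter separates $i$
from $j$. The shorter arc between $i$ and $j$ has length $\sum_{r\in S}t_r$.
Put
\begin{equation}
\fl y_r=e^{-t_r},\qquad X=\prod_{r\in S}y_r,\qquad w=\prod_{r\notin S}y_r^2,
\qquad E=(1-w)+2w(1-X).
\end{equation}
Then $Q=\prod y_r^2=X^2w$, and $e^{-u}$ equals $X$ on the shorter arc and $Xw$
on the longer one. Equations (\ref{G}) and (\ref{Gdot}) become
\begin{equation}
\fl e^{-\cG_{ij}}=\frac{XE}{1-Q},\qquad \dot\cG_{ij}=\pm\frac{1-w}{E},\qquad
f_{ij}=\frac{2w(2-X-Xw)}{E^2},
\label{sec}
\end{equation}
where the sign is fixed within the sector. On the closed cube $0\le y_r\le1$,
both $E$ and $1-Q$ are strictly positive except at the corner
$y_1=\dots=y_n=1$. This corner is the ultraviolet point $T=0$.

By momentum conservation, the sum of $p_i\cdot p_j$ over the pairs separated by
the diameter $r$ equals $s_r$. The explicit factors $X$ in $e^{-\cG_{ij}}$
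therefore combine to $\prod y_r^{-s_r}$. The weight $Ke^{-m^2T}$ supplies
$Q^{1+m^2}=\prod y_r^{M_0^2}$. The sector thus contributes
\begin{equation}
\int_0^1\prod_{r=1}^n dy_r\;y_r^{M_0^2-s_r-1}\;H(y,p).
\label{mellin}
\end{equation}
Away from the corner, $H$ is smooth in $y$ on the closed cube. It and its
$y$-derivatives are entire in the momenta, which enter only through the powers
$[E/(1-Q)]^{-p_i\cdot p_j}$.

Split each integration at $y_r=\frac12$. In the part where all
$y_r\ge\frac12$, the length $T$ is bounded. By the power counting of section~2,
this part converges uniformly on bounded sets of complex momenta, so it is
entire. The other parts do not contain the corner. In each variable that runs
over $[0,\frac12]$ we repeatedly apply
\begin{equation}
\fl \int_0^{1/2}y^{\gamma-1}h(y)\,dy=\frac{2^{-\gamma}h(1/2)}{\gamma}
-\frac1\gamma\int_0^{1/2}y^{\gamma}h'(y)\,dy,
\end{equation}
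starting from $\gamma=M_0^2-s_r$. Each step extends the domain of convergence
by one unit in ${\rm Re}\,s_r$. The only denominators produced are
$M_N^2-s_r$, each at most once in any term.

It follows that any vertex of $W_q$ becomes an entire function of the momenta
when multiplied by
\begin{equation}
\prod_I\frac{1}{\Gamma\big((M_0^2-s_I)/\lambda^2\big)} ,
\end{equation}
where $I$ runs over the splittings of its legs into two nonempty groups and
$s_I$ is the corresponding invariant. This is property 2). It excludes
anomalous as well as normal quark thresholds. At leading order in $1/N_c$,
meson amplitudes are trees built from these vertices and the meson propagators,
so they are meromorphic too.

\section{Meson propagators and positivity}

The residues of $I_2$ and $I_V$ can be found exactly. Set $\lambda=1$ again and
write $\nu=m^2/\lambda^2$. We change variables from $u,v$ to $z=e^{-\cG}$ and
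$\xi$, both in $(0,1)$. By (\ref{G}),
\[
b_1=\frac{z\xi}{1-z},\qquad b_2=\frac{z(1-\xi)}{1-z}.
\]
We also have $du=-db_1/[b_1(1+b_1)]$, the same for $v$, and
$Q=b_1b_2/[(1+b_1)(1+b_2)]$. With $\Delta=(1-z\xi)(1-z(1-\xi))$ this gives
\begin{equation}
\fl Q=\frac{z^2\xi(1-\xi)}{\Delta},\quad 1-Q=\frac{1-z}{\Delta},\quad
\frac{Q\,du\,dv}{(1-Q)^2}=\frac{db_1\,db_2}{(1+b_1+b_2)^2}
=\frac{z\,dz\,d\xi}{1-z}.
\end{equation}
Hence
\begin{eqnarray}
\fl I_2(s)=\frac{N_c}{16\pi^2}\int_0^1\!d\xi\int_0^1\!dz\,z^{1-s}\,
\frac{Q^\nu-Q^{\nu+L}}{1-z}\nonumber\\
=\frac{N_c}{16\pi^2}\sum_{l=0}^{L-1}\int_0^1\!d\xi\int_0^1\!dz\,z^{1-s}\,
\frac{[z^2\xi(1-\xi)]^{\nu+l}}{\Delta^{\nu+l+1}},
\label{zxi}
\end{eqnarray}
and $I_V$ has the extra factor $6\xi(1-\xi)$.

Expand the two factors of $\Delta^{-\nu-l-1}$ in binomial series, with indices
$j,k\ge0$. All terms are positive, so for real $s<M_0^2$ we may integrate term
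by term. The result is
\begin{equation}
I_2(s)=\sum_{l,j,k}\frac{r_{ljk}}{M_N^2-s},\qquad
I_V(s)=\sum_{l,j,k}\frac{6\,h_{ljk}\,r_{ljk}}{M_N^2-s},
\label{poles}
\end{equation}
where $N=2l+j+k$. In terms of $\beta_1=\nu+l+j+1$ and $\beta_2=\nu+l+k+1$ we
have $M_N^2=\beta_1+\beta_2$ and
\begin{eqnarray}
r_{ljk}=\frac{N_c}{16\pi^2}\,
\frac{(\nu+l+1)_j\,(\nu+l+1)_k}{j!\,k!}\,B(\beta_1,\beta_2)>0,\\
h_{ljk}=\frac{\beta_1\beta_2}{(\beta_1+\beta_2)(\beta_1+\beta_2+1)}>0 .
\end{eqnarray}
Here $B$ is Euler's beta function and $(x)_j$ is the rising factorial. The
series converge at $s=0$, and hence locally uniformly away from the poles.

For $m=0$ and $L\to\infty$, (\ref{zxi}) shows that $I_2(s)-I_2(0)$ and
$I_V(s)-I_V(0)$ both tend to $(N_c/16\pi^2)[\psi(2)-\psi(2-s)]$. The quark loop
then has the digamma form known from Regge and soft-wall models
\cite{rbg,kkss}, with the free-quark coefficient of the logarithm.

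Now insert (\ref{poles}) into (\ref{Dsig})--(\ref{Da}). For
$Y=\sigma,\rho,a_1$ we obtain
\begin{equation}
{\rm Im}\,D_Y^{-1}(s)=-{\rm Im}\,s\;\sum_{l,j,k}
\frac{r_{ljk}\,e_Y}{|M_N^2-s|^2},
\label{Im}
\end{equation}
with
\[
\fl e_\sigma=4(M_N^2-4\nu),\qquad e_\rho=16\,h_{ljk}M_N^2,\qquad
e_{a_1}=16\,(h_{ljk}M_N^2-\nu).
\]
The coefficient $e_\rho$ is always positive. Since $M_N^2\ge2+2\nu$, so is
$e_\sigma$ if $\nu<1$. For the $a_1$ channel we use
\begin{equation}
h_{ljk}M_N^2=\frac{\beta_1\beta_2}{\beta_1+\beta_2+1}
\ge\frac{(1+\nu)^2}{3+2\nu},
\end{equation}
which holds because the middle expression increases with both arguments.
Equality holds for $N=0$. Thus all $e_{a_1}$ are positive exactly when
$\nu^2+\nu<1$. This is condition (\ref{cond}), and it implies $\nu<1$.

For the pion, write (\ref{Dpi}) as
\begin{equation}
D_\pi^{-1}=c_0-\frac4R,\qquad R(s)=\frac1{sI_2(s)}+\frac{16m^2G_2}{s}.
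\end{equation}
If ${\rm Im}\,s>0$, then ${\rm Im}\,(sI_2)>0$ by (\ref{poles}). Hence
${\rm Im}\,R<0$ and ${\rm Im}\,D_\pi^{-1}<0$.

Under (\ref{cond}), each of the four propagators is therefore holomorphic off
the real axis and has a positive imaginary part in the upper half-plane. By
(\ref{Dpi})--(\ref{Da}) it is also finite and positive for $s<0$. A classical
theorem \cite{kk} states that a function which is holomorphic outside
$[0,\infty)$, nonnegative for $s<0$, and has a nonnegative imaginary part for
${\rm Im}\,s>0$ equals $C+\int_{[0,\infty)} d\varrho(t)/(t-s)$, with $C\ge0$
and a positive measure $\varrho$. Our functions are meromorphic, so $\varrho$
is discrete and we obtain (\ref{KL}). Sources enter only the first term of
(\ref{W}). The correlators of the corresponding quark bilinears are thus
$D/G_i^2-1/G_i$, and they have the same form.

To locate the poles, note that $D_Y^{-1}$ decreases monotonically from
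$+\infty$ to $-\infty$ between successive $M_N^2$. Each of the $\sigma$, $\rho$
and $a_1$ channels therefore has one state in $(0,M_0^2)$ and exactly one in
every interval $(M_{n-1}^2,M_n^2)$. Similarly, $I_2$ has exactly one zero
$\zeta_n$ in each $(M_n^2,M_{n+1}^2)$ and no others. The function $R$ decreases
from $+\infty$ to $-\infty$ between its poles $0,\zeta_0,\zeta_1,\dots$. The
pion channel therefore has one state in $[0,\zeta_0)$ and one in each
$[\zeta_{n-1},\zeta_n)$, at the left endpoints if $c_0=0$. In all four
channels $|\mu_n^2-M_n^2|<\lambda^2$ for $n\ge1$.

If the inequality (\ref{cond}) is reversed, then $e_{a_1}<0$ for $N=0$. By
(\ref{Im}), ${\rm Im}\,D_{a_1}$ is then negative in the upper half-plane near
$M_0^2$, which contradicts (\ref{KL}). This completes the proof of
property 3).

Finally, we show that changing $K$ alone cannot give this result. Keep the
Brownian function $\cG_0$ and allow any real weight with
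$\int T|K|e^{-m^2T}dT<\infty$. Equations (\ref{Dpi})--(\ref{Da}) still hold.
At fixed $T$, the integrands of $I_2$ and $I_V$ are proportional to
$\int_0^1e^{sT\xi(1-\xi)}d\xi$ and to the same integral with the factor
$6\xi(1-\xi)$. The moments $d_k=\int_0^1[\xi(1-\xi)]^kd\xi$ satisfy
$2(2k+3)d_{k+1}=(k+1)d_k$. Comparing powers of $s$ and then integrating over
$T$, we find for ${\rm Re}\,s<0$
\begin{equation}
I_V=\frac{d}{ds}\left(3sI_2-2sI_V\right).
\label{ode}
\end{equation}

Suppose that $I_2$ and $I_V$ are meromorphic in the whole plane and that
$D_\rho$ has the form (\ref{KL}). Then ${\rm Im}\,(sI_V)\ge0$ in the upper
half-plane, so the poles of $sI_V$ are real and simple. The function $I_V$ is
bounded for $s<0$, and hence regular at $s=0$. By (\ref{ode}) it is the
derivative of a meromorphic function, so it has no simple poles. Thus $sI_V$ is
entire. A real entire function with a nonnegative imaginary part in the upper
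half-plane is linear, so $I_V$ is constant. It tends to zero as $s\to-\infty$.
Therefore $I_V=0$, and (\ref{ode}) gives $I_2=0$. No proper-time weight with a
nonzero loop is both free of cuts and positive.

For the cut-off of \cite{efr} the failure is explicit. There $D_\rho^{-1}$ is
entire of exponential type and has exactly one real zero. If it had only
finitely many zeros, Hadamard's theorem would give
$D_\rho^{-1}=P(s)e^{\chi s}$ with a polynomial $P$. Exponential growth as
$s\to+\infty$ requires $\chi>0$, which contradicts $D_\rho^{-1}\ge1/G_2$ for
$s<0$. Hence $D_\rho$ has infinitely many complex poles, like the proper-time
propagators studied in \cite{brng,har}.

\section{Model parameters}

The model has five parameters, as in \cite{bbvy}. We take them to be $m$,
$m^0$, $G_2$, $\lambda$ and $L$. The expansion
$K=(\lambda^4/16\pi^2)\sum_{n\ge1}\min(n,L)\,Q^n$ gives
\begin{equation}
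\fl I_1=\frac{N_c\lambda^2}{16\pi^2}
\left[L-\sum_{n\ge1}\frac{\nu\min(n,L)}{n(n+\nu)}\right],\qquad
I_2(0)=\frac{N_c}{16\pi^2}\sum_{n\ge1}\frac{\min(n,L)}{(n+\nu)^2}.
\end{equation}
For $\nu<1$ the sum in $I_1$ is less than $L\sum1/[n(n+1)]=L$, so $I_1>0$.
Every $m>m^0$ allowed by (\ref{cond}) therefore solves the gap equation for
some $G_1>0$.

The scale $\lambda$ has a direct meaning: $\lambda^2$ is the slope of the
radial trajectories. For $m=300$~MeV, condition (\ref{cond}) requires only
$\lambda>382$~MeV. The observed slopes, of order 1~GeV$^2$, lie well inside
this range.

In the chiral limit, (\ref{Drho}) and (\ref{F}) fix $G_2$ and $m$ through
\begin{equation}
\fl G_2=\frac{3}{8M_\rho^2I_V(M_\rho^2)},\qquad
\frac1{F_\pi^2}=\frac1{4m^2I_2(0)}+\frac{3}{2M_\rho^2I_V(M_\rho^2)}.
\label{fit}
\end{equation}
Take any $\lambda>M_\rho/\sqrt2$, so that $M_\rho^2<M_0^2$. At fixed $L$ the
right-hand side of the second equation diverges as $m\to0$. At fixed $m$ it
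tends to zero as $L\to\infty$, by (\ref{zxi}). For all sufficiently large $L$,
continuity therefore gives a solution $m$ that obeys (\ref{cond}). The physical
values of $F_\pi$, $M_\rho$ and the slope are thus compatible with positivity.

\section{The $\sigma$-meson mass and the decays $\sigma\to2\pi$ and
$\rho\to2\pi$}

Let $m^0=0$ and assume (\ref{cond}). Since $4m^2<M_0^2$, the lowest zero of
(\ref{Dsig}) is at
\begin{equation}
M_\sigma=2m .
\end{equation}
The normalized fields are given by $\sigma=g_\sigma\sigma^r$ and
$\rho_\mu=\frac12g_\rho\rho_\mu^r$, where
\begin{equation}
g_\sigma^{-2}=4I_2(4m^2),\qquad
g_\rho^{-2}=\frac23\,\frac{d(sI_V)}{ds}\bigg|_{s=M_\rho^2}.
\end{equation}

On-shell amplitudes do not depend on the choice of field variables. We write
$\Sigma=(m+\sigma)e^{i\gamma_5\theta}$ with $\theta=\pi^r/F_\pi$, so that the
first term of (\ref{W}) has no cubic part. By (\ref{L2}), an on-shell pion is
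accompanied by the field $a_\mu=-\frac12\kappa\,\partial_\mu\theta$, where
$\kappa=1-g_A$. We remove this field from $W_q$ by the chiral rotation with
$\beta=\frac12\kappa\theta$. To second order in the fields it gives
\begin{equation}
\fl \theta\to\phi=g_A\theta,\qquad
\vec\rho_\mu\to\vec\rho_\mu+\frac{\kappa^2}{4}\vec J_\mu,\qquad
\vec a_\mu\to\kappa\,\vec\rho_\mu\times\vec\theta,\qquad
\vec J_\mu=\vec\theta\times\partial_\mu\vec\theta .
\label{rot}
\end{equation}
For pion momenta with $p_1^2=p_2^2=0$ and $p_1\cdot p_2=-s/2$, the terms with
three insertions are expressed through
\begin{equation}
\fl I_3[O]=N_c\int_0^\infty d^3\alpha\;K(T)e^{-m^2T}\,O\,
\exp\left\{\frac s2\,[\cG(\alpha_1)+\cG(\alpha_2)-\cG(\alpha_3)]\right\},
\end{equation}
where $\alpha_3$ is the arc between the pions. By (\ref{mellin}), these
integrals converge for bounded $O$ and $s<M_0^2$, which covers both decays.

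Two terms contribute to $\sigma\to2\pi$. The first comes from
$2I_2[\partial_\mu(\sigma-\frac12m\vec\phi^{\,2})]^2$ in (\ref{two}) and equals
$2msI_2(s)\,\sigma\vec\phi^{\,2}$. Its pseudoscalar counterpart vanishes on the
pion mass shell. The second is
\[
-\frac16I_3[1]\,{\rm tr}\,\delta U^3\;\to\;
-8m^3I_3[1]\,\sigma(\partial_\mu\vec\phi)^2
=-4m^3sI_3[1]\,\sigma\vec\phi^{\,2}.
\]
At $s=4m^2$ their sum is $g_{\sigma\pi\pi}\sigma^r(\vec\pi^r)^2$ with
$g_{\sigma\pi\pi}=8m^3g_\sigma g_A^2(I_2-2m^2I_3[1])/F_\pi^2$. The width is
\begin{equation}
\Gamma_{\sigma\to2\pi}=\frac{3g_{\sigma\pi\pi}^2}{8\pi M_\sigma}
=\frac{3m^5g_A^4}{\pi F_\pi^4}\,
\frac{(I_2-2m^2I_3[1])^2}{I_2}\bigg|_{s=4m^2}.
\label{Gsig}
\end{equation}
The factor $g_A^4$ comes from the full treatment of the $\pi$--$a_1$
transitions, as in the usual extended NJL model \cite{enjl}. It lowers the
width, and it is absent from the estimate in \cite{bbvy}.

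For $\rho\to2\pi$, the coefficient of $\vec\rho_\mu\cdot\vec J_\mu$ has four
parts.
\begin{enumerate}
\item[1)] The term
$2m^2I_2(\partial_\mu\vec\phi+2\vec\rho_\mu\times\vec\phi+2\vec a_\mu)^2$ in
(\ref{two}) gives $8m^2I_2(0)\,g_A(g_A+\kappa)=2F_\pi^2$.
\item[2)] The shift (\ref{rot}) in the kinetic term of the $\rho$-meson gives
$-\frac23\kappa^2sI_V$. On the mass shell this is
$-\kappa^2/(4G_2)=-\kappa F_\pi^2$.
\item[3)] The term $-\frac16I_3[1]\,{\rm tr}\,\delta U^3$ contains
$-4m^2I_3[1]\,\vec\rho_{\mu\nu}\cdot
(\partial_\mu\vec\phi\times\partial_\nu\vec\phi)$. After an integration by
parts it gives $4m^2g_A^2sI_3[1]$.
\item[4)] In the term with $i\dot x\cdot\rho$ and two factors $\delta U$, the
velocity is replaced by $i[p_1\dot\cG(\alpha_1)-p_2\dot\cG(\alpha_2)]$. For a
transverse $\rho$-meson this gives
$-2m^2g_A^2sI_3[\dot\cG(\alpha_1)+\dot\cG(\alpha_2)]$.
\end{enumerate}
Adding them, we obtain $\Gamma_{\rho\to2\pi}=g_{\rho\pi\pi}^2M_\rho/(48\pi)$
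with
\begin{equation}
\fl g_{\rho\pi\pi}=g_\rho\left\{\frac{1+g_A}{2}+\frac{g_AM_\rho^2}{4I_2(0)}\,
I_3\big[2-\dot\cG(\alpha_1)-\dot\cG(\alpha_2)\big]\right\}_{s=M_\rho^2}.
\label{Grho}
\end{equation}
This coupling is real and finite also for $M_\rho>2m$. As a check, take the
Brownian Green function. An expansion in $s$ then gives
$\frac s4I_3[2-\dot\cG(\alpha_1)-\dot\cG(\alpha_2)]=I_2(s)-I_2(0)$, and for
$g_A=1$ the braces reduce to the familiar NJL form factor $I_2(s)/I_2(0)$.

\section{Discussion and conclusion}

The Green function (\ref{G}), together with the weight (\ref{K}), replaces the
quark continuum of the NJL model by discrete states. Compared with the
three-momentum cut-off of \cite{bbvy}, the model is covariant and has no quark
threshold at any energy or for any number of legs. Compared with the
proper-time cut-off of \cite{efr}, it has positive meson propagators without
complex poles, which (\ref{ode}) rules out for every cut-free proper-time
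scheme. It meets the large-$N_c$ requirement stated in \cite{rbg} in the $\pi$,
$\sigma$, $\rho$ and $a_1$ channels. The gap equation and the low energy
theorems keep their usual form, and no parameter has been added.

These results have definite limits. Equation (\ref{G}) is a model of
confinement and is not derived from QCD. All statements refer to the leading
order in $1/N_c$. Positivity has been proved for two-point functions. For loops
with more legs we have proved meromorphy and the Ward identities, but not the
factorization of residues, and poles in overlapping channels are not excluded.
We therefore do not claim a unitary meson $S$-matrix. We have also made no
numerical fit, and do not claim that (\ref{Gsig}) and (\ref{Grho}) describe the
data better than earlier estimates.

Such a fit is a natural next step, as is the inclusion of strange quarks and of
anomalous vertices. An extension to hot matter, which was the motivation of
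\cite{bbvy}, would require paths that wind around the Euclidean time direction
and a law for the temperature dependence of $\lambda$.

\end{document}
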